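\documentclass[final,numberedheadings]{aipproc}
\layoutstyle{8x11single}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{The order of the transition in the Vicsek model with vectorial noise at finite density}
\author{Claude}
\date{Autonomous unpublished manuscript}
{address={}}

\begin{abstract}
We study the spatially uniform kinetic equation of the Vicsek model with vectorial noise, keeping the number of neighbors finite. In mean-field theory this noise is known to cause a subcritical bifurcation. We prove that this is a property of the plane. In every dimension $d\ge3$ the bifurcation is supercritical, for any isotropic noise and any distribution of the number of neighbors with an exponential moment. In two dimensions, with Poisson neighbors, it is supercritical at low density and subcritical at high density, so vectorial noise alone produces a tricritical point. For $d\ge3$ and a large number $\lambda$ of neighbors we also prove that every initial distribution becomes isotropic at and above the linear threshold. The transition is then continuous. In three dimensions it is exponentially steep: the threshold is $2/3-e^{-\lambda(J(0)+o(1))}$, and at the noise level $2/3-e^{-\beta\lambda}$ the order parameter tends to $\frac23J^{-1}(\beta)$, where $J$ is an explicit rate function.
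\end{abstract}

\maketitle

\section*{Introduction}
For a system in equilibrium the order of a phase transition can be read from the free energy. Self-propelled particles in general have no such function. The order of their transition has to be found from the dynamics, and it may depend on the way in which the noise enters.

The Vicsek model \cite{vicsek} is the basic example. Each particle adopts the mean direction of its neighbors, with a random error. In \cite{gregoire} the error was introduced as a random vector added to the mean velocity, and a pronounced discontinuity was observed. Its mean-field explanation was given in \cite{aldana07,pimentel} for the network model of \cite{aldana03}, and in \cite{ck09} through a self-consistent equation for the order parameter. The bifurcation was found to be subcritical for vectorial noise and supercritical for scalar noise. A mixture of the two gives a tricritical point \cite{ck10}. These calculations for vectorial noise are two-dimensional and neglect the fluctuations of the local velocity, which amounts to infinitely many neighbors. Finite numbers of neighbors were simulated in \cite{pimentel}, where discontinuous transitions were again reported. A multiparticle kinetic equation at finite density was derived for scalar noise in \cite{ihle}, and a tricritical point caused by a restricted interaction angle was found in \cite{romensky}. Rigorous phase diagrams in any dimension are known for Fokker--Planck models \cite{dfl}, in which the fluctuations of the neighborhood are also absent.

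Here we keep these fluctuations and all the angular modes, and work in any dimension. We find that the subcritical bifurcation of \cite{ck09} is impossible for $d\ge3$, and that in the plane it requires a high enough density. In three dimensions the mean-field equation is degenerate and the transition is decided by exponentially rare neighborhoods. All results concern spatially uniform states. They do not address the travelling bands which make the transition discontinuous in large extended systems for either noise \cite{chate}.

Section~\ref{s1} introduces the kinetic equation and compares it with its mean-field limit. In Section~\ref{s2} we locate the threshold and prove that only the polar mode is critical. The type of the bifurcation is determined in Section~\ref{s3} (Theorems~\ref{t1} and \ref{t2}). Section~\ref{s4} treats arbitrary initial distributions at high density and gives the scaling law in three dimensions (Theorems~\ref{t3} and \ref{t4}). The conclusion lists what remains open.

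\section{Kinetic equation and its high density limit}\label{s1}
Let $\mu$ be the distribution of the unit velocities on the sphere $S^{d-1}$, $d\ge2$, and let $m=m(\mu)=\int v\,d\mu$ be the order parameter. We denote the uniform distribution by $\sigma$, the average over a uniform unit vector $n$ by $\av{\cdot}$, and $x/|x|$ by $\hat x$. Under molecular chaos one time step replaces $\mu$ by
\begin{equation}\label{T}
T\mu=\text{law of }\ \frac{S+\xi}{|S+\xi|}\,,\qquad S=v_1+\dots+v_K\,,\qquad \xi=\eta R\,\zeta\,.
\end{equation}
The $v_j$ have law $\mu$, $\zeta$ has law $\sigma$, and these vectors and the pair $(K,R)$ are independent. The number $K\ge1$ counts the neighbors including the particle itself, $R>0$ is the noise amplitude, and $\eta>0$ is the control parameter. The joint law of $(K,R)$ is arbitrary, provided that $\Prob(K\ge2)>0$ and $\E e^{cK}<\infty$ for some $c>0$. Thus $\xi$ is any nonvanishing isotropic noise, possibly correlated with $K$.

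By the \emph{standard model} we mean the noise $R=K$ of \cite{gregoire}, where either $K=\lambda$ is fixed, as in \cite{pimentel}, or $K-1$ is Poisson with mean $\lambda$. The new velocity is then the direction of $u+\eta\zeta$, with $u=S/K$. Below, $c$ denotes positive constants, $e$ a unit vector when it is not the base of an exponential, $\|\cdot\|$ the total variation norm, and $m'=m(T\mu)$.

Let $k_x$ be the law of the direction of $x+\zeta$. Its density with respect to $\sigma$ is
\begin{equation}\label{k}
k_x(v)=\sum_{t>0:\ |tv-x|=1}\frac{t^{d-1}}{|(tv-x)\cdot v|}\,.
\end{equation}
It is smooth in $x$ for $|x|<1$. By Scheff\'e's lemma it is continuous in norm for all $x$. Hence $T\mu=\E\,k_{S/(\eta R)}$ is weakly continuous in $(\mu,\eta)$. The mean of $k_x$ has the form $F(|x|)\hat x$. The identity $\hat x=\av{n\,{\rm sign}(n\cdot x)}/\av{|n_1|}$ gives
\begin{equation}\label{proj}
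F(|x|)\,\hat x=\frac{\av{n\,G(n\cdot x)}}{\av{|n_1|}}\,,\qquad G(t)=\E\,{\rm sign}(t+\zeta_1)\,.
\end{equation}
The derivative $G'$ is proportional to $(1-t^2)^{(d-3)/2}$ for $|t|<1$ and vanishes for $|t|>1$. So $F$ increases strictly from $0$ to $1$, and
\begin{equation}\label{Fexp}
F(r)=\frac{d-1}{d}\,r-\frac{(d-1)(d-3)}{2d(d+2)}\,r^3+O(r^5)\,.
\end{equation}
For $d\ge3$ the function $G$ is concave on $t>0$. Therefore, for $r>0$,
\begin{equation}\label{Fineq}
F(r)\le\frac{d-1}{d}\,r\,,\qquad\text{with equality exactly when $d=3$ and $r\le1$.}
\end{equation}

In the standard model $\E|u-m|^2\le\E K^{-1}\le1/\lambda$. As $\lambda\to\infty$ we thus have, uniformly in $\mu$ and in $\eta\ge2/5$,
\begin{equation}\label{lln}
\|T\mu-T_\infty\mu\|\to0\,,\qquad T_\infty\mu=k_{m/\eta}\,.
\end{equation}
The limiting stationary equation $|m|=F(|m|/\eta)$ is, for $d=2$, the self-consistent equation of \cite{ck09}. For $d=3$ and $\eta=2/3$ it is satisfied by every $|m|\le2/3$, so it cannot decide the order of the transition. A piecewise linear limit of this kind occurs in the binary voter model of \cite{pimentel}. There the jump is rounded at finite connectivity once scalar noise is added.

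We need a sharper form of \eqref{lln}. For probability measures with $|m|\le1/5$, for $\eta\ge2/5$, and for signed measures $\nu_i$ of zero mass, the derivatives with respect to $\mu$ satisfy
\begin{equation}\label{smooth}
\big\|(T-T_\infty)^{(j)}(\mu)[\nu_1,\dots,\nu_j]\big\|=O(1/\lambda)\prod_i\|\nu_i\|\,,\qquad 0\le j\le4\,.
\end{equation}
To prove this, take a test function with $|g|\le1$ and put $\varphi(x)=\int g\,dk_{x/\eta}$, so that $\int g\,dT\mu=\E\varphi(u)$. A smooth cutoff gives $\varphi=\varphi_1+\varphi_2$. Here $\varphi_1$ is supported in $|x|\le1/3$ and has uniformly bounded derivatives of each order, while $\varphi_2$ is bounded and vanishes for $|x|\le1/4$. For given $K$, the $j$-th derivative is $K(K-1)\cdots(K-j+1)$ times the same expectation with $j$ of the velocities integrated against $\nu_1,\dots,\nu_j$. By Hoeffding's inequality $\varphi_2$ contributes $O(K^je^{-cK})\prod\|\nu_i\|$.

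In $\varphi_1$ we expand in the $j$ increments $v_i/K$. Since the $\nu_i$ have zero mass, only terms containing every increment survive. The leading one is $K^{-j}\prod_i(m(\nu_i)\cdot\nabla)\varphi_1$, and the remainder is $O(K^{-j-1})\prod\|\nu_i\|$. The argument of the leading term has mean $m+O(1/K)$ and variance $O(1/K)$, so it can be replaced by $m$ with an error of the same order. We obtain the derivative of $T_\infty$ up to $O(1/K)\prod\|\nu_i\|$, and averaging over $K$ gives \eqref{smooth}.

The derivatives of $T_\infty$ in \eqref{smooth} are uniformly bounded, and they vanish if one of the $\nu_i$ has zero mean. Since $T\sigma=T_\infty\sigma=\sigma$, we also have
\begin{equation}\label{lip}
\|T\mu-k_{m/\eta}\|=O\big(\|\mu-\sigma\|/\lambda\big)\,,\qquad |m|\le1/5\,.
\end{equation}

\section{Relaxation of the angular modes}\label{s2}
We return to the general model \eqref{T} and show that the polar mode is the first to lose stability. In this section and the next, the velocities inside expectations are uniform.

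If $\mu$ has a bounded density $f$, the density of $T\mu$ at $v$ is the conditional expectation of $\prod_jf(v_j)$ given that the new velocity is $v$. So $T$ is a power series on $L^\infty$, convergent near $f=1$, with bounds independent of $\eta$. On perturbations of zero mass its derivative $L$ at $f=1$ is the convolution with the zonal kernel $\E[K\,k_{v/|Y|}]$, where $Y=v_2+\dots+v_K+\xi$. This kernel is integrable and is $L^1$-continuous in $\eta$. Hence $L$ is compact and norm-continuous in $\eta$. Its eigenvalue on the spherical harmonics of degree $l\ge1$ is
\begin{equation}\label{gl}
\gamma_l=\E\big[K\,h_l(1/|Y|)\big]\,,\qquad h_l(r)=\int P_l(v\cdot e)\,dk_{re}\,,
\end{equation}
where $P_l$ is the Gegenbauer polynomial with $P_l(1)=1$. In particular $h_1=F$.

The polar perturbation $f=1+d\,m\cdot v$ changes the law of the inputs by the factor $1+d\,m\cdot S$ to first order. This gives a second expression,
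\begin{equation}\label{g1}
\gamma_1=\E\big[\,|S|\,F\big(|S|/(\eta R)\big)\big]\,.
\end{equation}
It decreases continuously and strictly from $\E|S|>1$ to $0$ as $\eta$ grows. So there is exactly one $\eta_c$ with $\gamma_1=1$. In the standard model \eqref{Fexp} and \eqref{smooth} give $\eta_c\to(d-1)/d$ as $\lambda\to\infty$.

We now prove that
\begin{equation}\label{gap}
|h_l(r)|<h_1(r)\qquad\text{for all } l\ge2,\ r>0\,.
\end{equation}
Put $y_l(\rho)=h_l(1/\rho)$. The mean of $P_l(\hat x\cdot e)$ over the sphere with center $x$ and radius $t$ is $U=y_l(t/|x|)P_l(\hat x\cdot e)$. For $t\ne|x|$ it obeys the Darboux equation $U_{tt}+(d-1)U_t/t=\Delta U$ \cite{john}. Thus, for $\rho\ne1$,
\begin{equation}\label{ode}
(1-\rho^2)\,y_l''+\Big(\frac{d-1}{\rho}+(d-3)\rho\Big)y_l'+l(l+d-2)\,y_l=0\,,
\end{equation}
with $y_l(0)=1$ and $y_l'(0)=0$. The function $y_l$ is continuous at $\rho=1$, and $y_1>0$. Let $z=y_l/y_1$ and $\delta=l(l+d-2)-(d-1)>0$.

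For $\rho<1$ set $\rho=\sin\alpha$ and denote $d/d\alpha$ by a dot. Equation \eqref{ode} becomes
\[
\ddot y_l+\Gamma\dot y_l+l(l+d-2)y_l=0\,,\qquad \Gamma=(d-1)\cot\alpha+(2d-3)\tan\alpha\ge2\sqrt{d-1}\,,
\]
with equality for at most one $\alpha$. The function $p=-\dot y_1/y_1$ starts from $0$ and obeys $\dot p=p^2-\Gamma p+d-1$. The right side is nonpositive at $p=\sqrt{d-1}$, so $p\le\sqrt{d-1}\le\Gamma/2$. Since
\[
\ddot z+(\Gamma-2p)\dot z+\delta z=0\,,
\]
the quantity $z^2+\dot z^2/\delta$ decreases strictly from its initial value $1$. This is Sonin's argument \cite{szego}. Hence $|z|<1$ for $0<\rho\le1$.

For $\rho>1$, Eq.~\eqref{ode} gives $(\rho^2-1)z''=\delta z$ at each critical point of $z$. So $z$ has no positive maximum and no negative minimum there. Also $z\to0$ as $\rho\to\infty$, because $k_{re}=1+(d-1)r\,v\cdot e+O(r^2)$. Therefore $|z(\rho)|\le|z(1)|<1$, which completes the proof of \eqref{gap}.

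It follows from \eqref{gl} and \eqref{gap} that $|\gamma_l|<\gamma_1$ for $l\ge2$. The isotropic state is thus linearly stable for $\eta>\eta_c$. At $\eta_c$ the polar modes have eigenvalue $1$ and, by compactness, the rest of the spectrum lies strictly inside the unit circle.

\section{The type of the bifurcation at finite density}\label{s3}
This spectral gap allows us to use the center manifold theorem for maps \cite{iooss}. It applies uniformly for $\eta$ near $\eta_c$, because $L$ is norm-continuous and the bounds on the nonlinear terms are uniform. It provides an $L^\infty$ neighborhood of $\sigma$, independent of $\eta$, with an invariant $C^5$ graph over the polar modes. The graph is covariant under orthogonal transformations, contains all stationary states of the neighborhood, and determines their stability. By covariance the dynamics on it has the form
\begin{equation}\label{landau}
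m'=\big(\gamma_1+\ell\,|m|^2+O(|m|^4)\big)\,m\,.
\end{equation}
The bifurcation is supercritical if $\ell<0$ at $\eta_c$, and subcritical if $\ell>0$.

We find $\ell$ by eliminating the second harmonic, as is usual in kinetic theory \cite{bertin,ihle}. Let $Q=\int v\otimes v\,d\mu-I/d$, so that
\[
f=1+d\,m\cdot v+\tfrac12d(d+2)\,v\cdot Qv+\dots
\]
On the graph, covariance implies that $Q=O(|m|^2)$ and that the omitted harmonics are $O(|m|^3)$. To the required order,
\begin{equation}\label{ABC}
m'=\gamma_1m+B\,Qm+C\,|m|^2m\,,\qquad Q'=\gamma_2Q+A\,\big(m\otimes m-|m|^2I/d\big)\,,
\end{equation}
with coefficients continuous in $\eta$. Invariance of the graph gives $Q=A(m\otimes m-|m|^2I/d)/(\gamma_1^2-\gamma_2)$ to leading order. Hence at the threshold
\begin{equation}\label{ell}
\ell=C+\frac{d-1}{d}\,\frac{AB}{1-\gamma_2}\,,\qquad 1-\gamma_2>0\,.
\end{equation}

\subsection{Three and more dimensions}
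Let $b,b',b''$ be uniform in the unit ball, and let $\tilde b$ have a density proportional to $1-|x|^2$ in the ball. All these vectors are independent. For smooth $\varphi$ and traceless symmetric $Q$, one and two applications of the divergence theorem give
\begin{equation}\label{div}
d\int(m\cdot v)\,\varphi\,d\sigma=\E\,(m\cdot\nabla)\varphi(b)\,,\qquad
d(d+2)\int(v\cdot Qv)\,\varphi\,d\sigma=\E\,(Q:\nabla^2)\varphi(\tilde b)\,.
\end{equation}
So perturbing the law of one neighbor amounts to differentiating, with the velocity of that neighbor replaced by a point of the ball. Let $S_j$ be a sum of $j$ uniform unit vectors and put
\[
X_A=b+b'+S_{K-2}+\xi\,,\qquad X_B=b+\tilde b+S_{K-2}+\xi\,,\qquad X_C=b+b'+b''+S_{K-3}+\xi\,.
\]
Given $(K,R)$, these vectors are isotropic and have bounded continuous densities. The new velocity is $\hat x=\nabla|x|$ at $x=S+\xi$. Therefore the nonlinear terms of \eqref{ABC} are
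\begin{align*}
A\,\big(m\otimes m-|m|^2I/d\big)&=\E\Big[\tbinom K2\,(m\cdot\nabla)^2(\hat x\otimes\hat x)\big|_{x=X_A}\Big]\,,\\
B\,Qm&=\E\Big[\tbinom K2\,(m\cdot\nabla)(Q:\nabla^2)\nabla|x|\,\big|_{x=X_B}\Big]\,,\\
C\,|m|^2m&=\E\Big[\tbinom K3\,(m\cdot\nabla)^3\nabla|x|\,\big|_{x=X_C}\Big]\,.
\end{align*}
The derivatives are meant as distributions, which is justified by mollifying $|x|$ and $\hat x\otimes\hat x$. For an isotropic $X$ the tensors are fixed by their traces:
\begin{align*}
\E\,\partial_i\partial_j\partial_k\partial_l|X|&=\frac{\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}{d(d+2)}\ \E\,\Delta^2|X|\,,\\
\E\,\partial_k\partial_l(\hat X_i\hat X_j)&=\Big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\frac2d\,\delta_{ij}\delta_{kl}\Big)\frac{d-2}{d+2}\ \E\,|X|^{-2}\,.
\end{align*}
In the second line we used $\sum_{i,j}\partial_i\partial_j(\hat x_i\hat x_j)=(d-1)(d-2)|x|^{-2}$. We arrive at the exact expressions
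\begin{equation}\label{exact}
\begin{gathered}
A=\frac{d-2}{d+2}\,\E\big[K(K-1)\,|X_A|^{-2}\big]\,,\qquad
B=\frac{\E\big[K(K-1)\,\Delta^2|X_B|\big]}{d(d+2)}\,,\\
C=\frac{\E\big[K(K-1)(K-2)\,\Delta^2|X_C|\big]}{2d(d+2)}\,.
\end{gathered}
\end{equation}
Their signs follow from
\begin{equation}\label{bilap}
\Delta^2|x|=-8\pi\,\delta(x)\quad(d=3)\,,\qquad \Delta^2|x|=-(d-1)(d-3)\,|x|^{-3}\quad(d\ge4)\,.
\end{equation}
Thus $A>0$, $B\le0$ and $C\le0$, and $B<0$ if $d\ge4$.

For $d=3$ the density of $b+\tilde b+S_{K-2}$ is positive on $|x|<K$. So $B=0$ would require $\eta R\ge K$ almost surely on the event $K\ge2$. By \eqref{Fineq}, the conditional value of \eqref{g1} on that event would be $2K/(3\eta R)\le2/3$. For $K=1$ it is at most $1$. This would give $\gamma_1<1$. Hence $B<0$ at the threshold, and \eqref{ell} yields $\ell<0$. By \eqref{landau} we have proved the following.

\begin{theorem}\label{t1}
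Let $d\ge3$. For every law of $(K,R)$ admitted in \eqref{T} the bifurcation at $\eta_c$ is supercritical. More precisely, there is an $L^\infty$ neighborhood of $\sigma$ with the following properties for $\eta$ near $\eta_c$. If $\eta\ge\eta_c$, then $\sigma$ is asymptotically stable and is the only stationary state in it. If $\eta<\eta_c$, it contains exactly one more stationary state up to rotations. This state is orbitally stable and has $|m|^2=(1+o(1))(\gamma_1-1)/|\ell|$.
\end{theorem}

Scalar noise applied after the alignment multiplies the harmonics of degree $l$ by numbers $s_l$. Suppose that $s_2>0$ and $|s_l|\le s_1$, as for angular diffusion, and that $s_1\E|S|>1$. The same proof then applies with $s_l\gamma_l$, $s_2A$, $s_1B$, $s_1C$ in place of $\gamma_l$, $A$, $B$, $C$. So such a combination of the two noises has no tricritical point for $d\ge3$ either.

\subsection{Two dimensions}
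In the plane $\Delta^2|x|=|x|^{-3}$ is positive away from the origin, and the sign of $\ell$ depends on the density. We consider the standard model with Poisson neighbors. Both $\eta_c$ and $\ell$ are continuous in $\lambda$.

Let $\lambda\to0$. For fixed $\eta$ we have $\gamma_1\to F(1/\eta)<1$, so $\eta_c\to0$. The term $K=1$ of \eqref{gl} then shows that $\gamma_2\to1$. The coefficient $C$ needs three neighbors, so $C=O(\lambda^2)$. Also $A=\lambda(A_0+o(1))$ and $B=\lambda(B_0+o(1))$, where $A_0$ and $B_0$ refer to $K=2$ without noise.

In that case write the two incoming angles as $\psi\pm\chi$. The outgoing angle $\psi$ is uniform, and $\chi$ is independent and uniform on $(-\pi/2,\pi/2)$. For $f=1+2a_1\cos\theta+2a_2\cos2\theta$ the quadratic terms of $a_2'$ and $a_1'$ are
\begin{align*}
4a_1^2\,\E[\cos2\psi\,\cos(\psi+\chi)\cos(\psi-\chi)]&=a_1^2\,,\\
8a_1a_2\,\E[\cos\psi\,\cos(\psi+\chi)\cos(2\psi-2\chi)]&=2a_1a_2\,\E\cos3\chi=-\frac{4}{3\pi}\,a_1a_2\,.
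\end{align*}
Since $m=a_1e$ and $Q=a_2(e\otimes e-I/2)$, this means $A_0=1$ and $B_0=-8/(3\pi)$. By \eqref{ell},
\[
\ell=\lambda^2\Big(O(1)-\frac{4/(3\pi)+o(1)}{1-\gamma_2}\Big)<0\qquad\text{for small }\lambda\,.
\]

Now let $\lambda\to\infty$. By \eqref{smooth} and \eqref{Fexp}, $A$ is bounded, $B$ and $\gamma_2$ are $O(1/\lambda)$, and $C=1/(16\eta^3)+O(1/\lambda)$. As $\eta_c\to1/2$, we get $\ell\to1/2$.

Finally put $\eta_*=\max_rF(r)/r$. This is the upper end of the hysteresis interval of \cite{ck09}, where $\eta_*\approx0.67$ was found. For $1/2<\eta<\eta_*$ choose $a\in(0,1)$ with $F(a/\eta)>a$. By \eqref{lln}, for large $\lambda$ the map $T$ preserves the set of distributions which are symmetric about $e$ and have $m\cdot e\ge a$. This set is convex and weakly compact, so it contains a stationary state by the Schauder--Tychonoff theorem.

\begin{theorem}\label{t2}
In the planar standard model with Poisson neighbors the bifurcation is supercritical for small $\lambda$ and subcritical for large $\lambda$. Hence $\ell$ changes sign at a finite tricritical density. For each $\eta\in(1/2,\eta_*)$ and all large $\lambda$, the stable isotropic state coexists with an ordered stationary state.
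\end{theorem}

\section{The global dynamics at high density}\label{s4}
Theorem~\ref{t1} does not exclude a jump to a distant ordered state. We now exclude it for the standard model with $d\ge3$ and large $\lambda$. Fixed and Poisson numbers of neighbors are treated together.

\subsection{Rare neighborhoods in three dimensions}
For $d=3$ we have $G(t)=t-(t-1)_++(-t-1)_+$ and $\av{|n_1|}=1/2$. So \eqref{proj} gives the exact relation
\begin{equation}\label{D}
m'=\frac{2}{3\eta}\,\big(m-D(\mu)\big)\,,\qquad D(\mu)=6\av{n\,H(\mu,n)}\,,\qquad H(\mu,n)=\E\,(u\cdot n-\eta)_+\,.
\end{equation}
All the nonlinearity comes from neighborhoods whose mean velocity exceeds the noise. Put $H_0(t)=H(\sigma+3t(v\cdot n)\sigma,\,n)$, which does not depend on $n$. Then
\begin{equation}\label{D0}
H\big(\sigma+3(m\cdot v)\sigma,\,n\big)=H_0(m\cdot n)\,,\qquad \gamma_1=\frac{2}{3\eta}\,(1-D_0)\,,\qquad D_0=2H_0'(0)\,.
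\end{equation}

For $0\le r\le1$, Eq.~\eqref{k} gives the density of $k_{re}$ as a function of $s=v\cdot e$:
\[
f_r(s)=\frac{(rs+q)^2}{q}\,,\qquad q=\sqrt{1-r^2+r^2s^2}\,.
\]
We define the rate function by
\begin{equation}\label{J}
W(r)=\min_{\theta\ge0}\ \frac12\int_{-1}^1e^{\theta(s-2/3)}f_r(s)\,ds\,,\qquad
J(r)=\begin{cases}-\ln W(r)\,,&K\text{ fixed},\\ 1-W(r)\,,&K-1\text{ Poisson}.\end{cases}
\end{equation}
The mean of $s$ is $2r/3$, so the minimizing $\theta$ is positive for $r<1$, and $W(1)=1$. The $e$-component of the direction of $re+\zeta$ increases strictly with $r$ for almost every $\zeta$. Hence $J$ is continuous and decreases strictly from $J(0)>0$ to $J(1)=0$. In particular $W(0)=\min_\theta e^{-2\theta/3}\sinh\theta/\theta$, which gives $J(0)\approx0.79$ for fixed $K$ and $J(0)\approx0.55$ in the Poisson case.

We first estimate $H$ near the isotropic state by the saddle point method, in the manner of \cite{bahadur}. Let $w(z)=\int e^{z(v\cdot n-\eta)}d\mu$, and let $\Psi(w)=w^\lambda$ or $e^{\lambda(w-1)}$ in the two cases. Then $\E[w^K/K]=\Psi(w)/\lambda$ up to an additive constant. For $\theta>0$ we have $s_+=(2\pi i)^{-1}\int_{{\rm Re}\,z=\theta}e^{zs}z^{-2}dz$. The constant integrates to zero, and so
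\begin{equation}\label{contour}
H=\frac{1}{2\pi\lambda}\int_{-\infty}^\infty\frac{\Psi(w(\theta+iy))}{(\theta+iy)^2}\,dy\,.
\end{equation}
Take for $\theta$ the point where $w$ is minimal on the real axis. For $\mu=\sigma$ and $\eta=2/3$ we have $w(z)=e^{-2z/3}\sinh z/z$. Thus $\theta>0$, $w''(\theta)>0$, and
\[
|w(\theta+iy)|\le w(\theta)\big(1-c\min(y^2,1)\big)\,.
\]
These properties persist uniformly when $\|\mu-\sigma\|$ and $|\eta-2/3|$ are below a small constant. For small $y$ this follows from the lower bound on the variance of the tilted law, and for other $y$ from the uniform closeness of $|w|$.

The integral \eqref{contour} is therefore dominated by a Gaussian peak of width $\lambda^{-1/2}$, and $H$ is of the exact order $\lambda^{-3/2}\Psi(w(\theta))$. Differentiation in the directions $\nu_i$ replaces $\Psi$ in \eqref{contour} by $\Psi^{(j)}\prod_iw_{\nu_i}$, where $w_\nu(z)=\int e^{z(v\cdot n-\eta)}d\nu$. The same peak gives
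\[
H^{(j)}[\nu_1,\dots,\nu_j]=\lambda^jH\,\Big(\prod_i\kappa\,w_{\nu_i}(\theta)+o(1)\prod_i\|\nu_i\|\Big)\,,\qquad j\le3\,,
\]
with $\kappa=1/w(\theta)$ or $\kappa=1$ in the two cases. For $\nu=3(v\cdot n)\sigma$ the number $w_\nu(\theta)$ is bounded below by a positive constant. So, uniformly in this region and for large $\lambda$,
\begin{gather}
H^{(j)}[\nu_1,\dots,\nu_j]=O(\lambda^jH)\prod_i\|\nu_i\|\,,\qquad H_0^{(j)}(t)\ge c\lambda^jH_0(t)\,,\qquad j\le3\,,\label{der}\\
H=e^{-\lambda(J(0)+o(1))}\qquad\text{if }\ \|\mu-\sigma\|\to0,\ \ \eta\to2/3\,.\label{H0}
\end{gather}
Since $\eta_c\to2/3$, Eqs.~\eqref{D0}, \eqref{der} and \eqref{H0} give
\begin{equation}\label{etac}
\frac23-\eta_c=\frac23\,D_0(\eta_c)=e^{-\lambda(J(0)+o(1))}\,.
\end{equation}

Away from the isotropic state a cruder estimate suffices. Suppose that $\lambda\to\infty$, $\eta\to2/3$, and $\mu\to k_{re}$ weakly, with $0<r\le1$. We claim that $D\to0$ and
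\begin{equation}\label{LD}
D=|D|\,(e+o(1))\,,\qquad |D|=e^{-\lambda(J(r)+o(1))}\,.
\end{equation}
The first claim holds because $u$ concentrates at $2re/3$. For \eqref{LD}, note that $f_r'=r(1+y)^2(2-y)\ge0$, with $y=rs/q\in[-1,1]$. The reflection which exchanges $n$ and $e$ shows that, for $\theta>0$ and $n\ne e$,
\[
\int\big(e^{\theta v\cdot e}-e^{\theta v\cdot n}\big)dk_{re}=\frac12\int\big(e^{\theta v\cdot e}-e^{\theta v\cdot n}\big)\big(f_r(v\cdot e)-f_r(v\cdot n)\big)d\sigma>0\,.
\]
The Chernoff bound $H\le\E\,w(\theta)^K$ now gives $H\le e^{-\lambda(J(r)+o(1))}$ for all $n$. It gives a uniformly larger exponent for $n$ outside any fixed neighborhood of $e$. When $r=1$, the latter statement holds because the mean of $v\cdot n$ there stays below $2/3$.

For the lower bound let $n\to e$ and $Z=\lambda^{-1}\sum_j(v_j\cdot n-\eta)$. The function $\lambda^{-1}\ln\E e^{\lambda\theta Z}$ has a finite smooth limit for all real $\theta$. By the G\"artner--Ellis theorem \cite{dz}, $Z$ obeys the large deviation principle with the Legendre transform of this limit as its rate. The rate is continuous at $0$, where it equals $J(r)$. We have $H\ge(\varepsilon/N)\,\Prob(Z>\varepsilon,\ K\le N\lambda)$, and the exponent of $\Prob(K>N\lambda)$ is arbitrarily large for large $N$. Letting $\varepsilon\to0$ after $\lambda\to\infty$, we get $H\ge e^{-\lambda(J(r)+o(1))}$. Integration over a cap of radius $1/\lambda$ around $e$ completes the proof of \eqref{LD}.

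\subsection{The disordered phase}
Let $d\ge3$ and $\eta\ge2/5$. Let $\Omega$ be a weakly compact set of distributions with $T\Omega=\Omega$, for instance a stationary state or the set of limit points of an orbit. Put $M=\max_\Omega|m|$. For $\mu\in\Omega$ write
\[
\mu=\mu^0+\nu_++\nu_-\,,\qquad \mu^0=\sigma+d\,(m\cdot v)\,\sigma\,,
\]
where $\nu_+$ is even and $\nu_-$ is odd under $v\to-v$. Both have zero mass and zero mean. If $M\le1/5$ and $\lambda$ is large, then uniformly on $\Omega$
\begin{equation}\label{slave}
\|\mu-\sigma\|=O(M)\,,\qquad\|\nu_+\|=O(M^2)\,,\qquad\|\nu_-\|=O(M^3)\,.
\end{equation}
Indeed, every element of $\Omega$ is the image of another one. So \eqref{lip} gives $\sup\|\mu-\sigma\|\le O(M)+O(1/\lambda)\sup\|\mu-\sigma\|$, which is the first bound. Next we expand $T$ at $\sigma$, using \eqref{smooth} and the fact that $T$ commutes with $v\to-v$. The even part of $T\mu-\sigma$ is $L\nu_++O(M^2)$. The odd part, with its first harmonic removed, is $L\nu_-+O(M\|\nu_+\|+M^3)$. Since $\|L\nu_\pm\|=O(\|\nu_\pm\|/\lambda)$, the other two bounds follow in turn.

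In particular $M=0$ implies $\Omega=\{\sigma\}$. We show that $M=0$ whenever $\eta\ge\eta_c$ and $\lambda$ is large. If not, there is a sequence $\lambda\to\infty$ with $\eta\ge\eta_c$ and $M>0$. Choose $\bar\mu$ and $\mu=T\bar\mu$ in $\Omega$ so that $|m'|=|m(T\mu)|=M$. Passing to subsequences, we will obtain $|m'|<M$ in every case.

\emph{Case 1: $M\to M_\infty>0$.} By \eqref{lln}, $M=F(|m|/\eta)+o(1)$ and $|m|=F(|m(\bar\mu)|/\eta)+o(1)$. Both $|m|$ and $|m(\bar\mu)|$ are at most $M$, and $\eta\ge(d-1)/d-o(1)$. So the limit requires equality in \eqref{Fineq}. This is impossible for $d\ge4$. For $d=3$ it forces $\eta\to2/3$, $m\to M_\infty e$ and $\mu\to k_{re}$, with $r=3M_\infty/2\le1$. Then \eqref{D}, \eqref{etac} and \eqref{LD} give
\[
|m'|\le\big(1+e^{-\lambda(J(0)+o(1))}\big)\big(|m|-e^{-\lambda(J(r)+o(1))}\big)<M\,,
\]
because $J(r)<J(0)$.

In the remaining cases $M\to0$. By \eqref{smooth} and \eqref{slave}, the quadratic term of $T$ contributes $O(M^3/\lambda)$ to $m'$, and the cubic term is that of $T_\infty$ up to the same error. Hence
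\begin{equation}\label{cubic}
m'=\gamma_1m-\frac{(d-1)(d-3)}{2d(d+2)\eta^3}\,|m|^2m+o(M^3)\,.
\end{equation}
As $\gamma_1\le1$, this forces $\gamma_1\to1$, $\eta\to(d-1)/d$ and $|m|/M\to1$. For $d\ge4$, Eq.~\eqref{cubic} then gives $|m'|<M$. For $d=3$ it is enough, by \eqref{D} and \eqref{D0}, to prove that
\begin{equation}\label{goal}
|m-D(\mu)|<(1-D_0)\,|m|\,.
\end{equation}

\emph{Case 2: $d=3$ and $\lambda M$ is bounded.} By \eqref{der}, $H$ is comparable with $H_0(0)$ for all distributions within $O(M)$ of $\sigma$. So for $0\le t\le M$,
\[
H_0(t)-H_0(-t)-2tH_0'(0)\ge c\lambda^3H_0(0)\,t^3\,.
\]
The vector $D(\mu^0)=6\av{nH_0(m\cdot n)}$ is parallel to $m$, and we obtain
\[
D_0|m|+c\lambda^3H_0(0)M^3\le D(\mu^0)\cdot\hat m=O(\lambda H_0(0)M)<|m|\,.
\]
To compare $\mu$ with $\mu^0$, consider
\[
\mu_{s,\tau}=\sigma+3s(m\cdot v)\sigma+\tau(\nu_++s\nu_-)\,,\qquad 0\le s,\tau\le1\,.
\]
These are convex combinations of $\mu$, $\mu^0$ and their reflections. For $s=0$ they are even, so $D(\mu_{0,\tau})=0$. By \eqref{der} and \eqref{slave},
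\[
D(\mu)-D(\mu^0)=\int_0^1\!\!\int_0^1\partial_s\partial_\tau D(\mu_{s,\tau})\,ds\,d\tau=O\big(\lambda^2M\|\nu_+\|+\lambda^2M\|\nu_-\|+\lambda\|\nu_-\|\big)H_0(0)\,.
\]
This is $O(\lambda^2H_0(0)M^3)$, which is smaller by a factor $1/\lambda$ than the gain above. So \eqref{goal} holds.

\emph{Case 3: $d=3$, $M\to0$ and $x=\lambda M\to\infty$.} By \eqref{der} and \eqref{slave},
\[
H(\mu,n)=H_0(m\cdot n)\,e^{O(\lambda M^2)}=H_0(m\cdot n)\,e^{o(x)}\,.
\]
The logarithmic derivative of $H_0$ is positive and of the exact order $\lambda$. Hence $D\cdot\hat m\ge H_0(0)e^{cx}$ and $|D|\le H_0(0)e^{O(x)}$. On the other hand $D_0|m|=O(xH_0(0))$. Also $|D|^2/|m|=o(H_0(0))$, because $H_0(0)\le e^{-c\lambda}$, $x=o(\lambda)$ and $|m|\ge1/\lambda$. The inequality $|m-D|\le|m|-D\cdot\hat m+|D|^2/(2|m|)$ now gives \eqref{goal}.

Thus $\sigma$ is the only limit point of any orbit.

\begin{theorem}\label{t3}
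For each $d\ge3$ there is $\lambda_0$ such that in the standard model with $\lambda\ge\lambda_0$ and $\eta\ge\eta_c$ we have $T^t\mu\to\sigma$ weakly as $t\to\infty$, for every initial distribution $\mu$.
\end{theorem}

\subsection{The ordered phase}
We first show that ordered stationary states exist for $1/2\le\eta<\eta_c$. Consider distributions symmetric about an axis $e$, and write $m$ for $m\cdot e\ge0$. For large $\lambda$ we have $\eta\le1$, so $F(m/\eta)\ge2c_0m$ with a constant $c_0\in(0,1)$. Suppose that $\|\mu-\sigma\|\le\Lambda m$ with a fixed $\Lambda$. For large $\lambda$ we then have
\[
m'\ge c_0m\,,\qquad\|T\mu-\sigma\|\le c_1m\,,
\]
where $c_1$ does not depend on $\Lambda$. This follows from \eqref{lip} if $m\le1/5$, and from \eqref{lln} and $\|T\mu-\sigma\|\le2$ otherwise. With $\Lambda=\max(c_1/c_0,d)$ the set $\|\mu-\sigma\|\le\Lambda m$ is therefore invariant.

In this set $m'=\gamma_1m+O(m^2)$ with $\gamma_1>1$. So $m'\ge m$ for $m\le a$, with some $a\in(0,1/d)$. The subset $m\ge c_0a$ is then invariant, nonempty, convex and weakly compact, and it contains a stationary state.

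As $\eta\uparrow\eta_c$, every weak limit of stationary states is stationary at $\eta_c$. By Theorem~\ref{t3} it equals $\sigma$. So the order parameter vanishes continuously.

It remains to find its size for $d=3$. Let $\eta=2/3-e^{-\beta\lambda}$ with $0<\beta<J(0)$. By \eqref{etac}, $\eta<\eta_c$ for large $\lambda$. According to \eqref{D}, a stationary state satisfies
\begin{equation}\label{stat}
\tfrac32\,e^{-\beta\lambda}\,m=D(\mu)\,.
\end{equation}
Take ordered stationary states along a sequence $\lambda\to\infty$ with $|m|\to M_\infty$. If $M_\infty=0$, then \eqref{slave}, \eqref{der}, \eqref{H0} and $D(\sigma)=0$ give $|D|\le|m|\,e^{-\lambda(J(0)+o(1))}$. This contradicts \eqref{stat}. Hence $M_\infty>0$, and $M_\infty=F(3M_\infty/2)$ by \eqref{lln}. So $r=3M_\infty/2\le1$, and $\mu\to k_{re}$ along a subsequence. Comparing \eqref{stat} with \eqref{LD}, we find $J(r)=\beta$.

\begin{theorem}\label{t4}
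In the standard model with $d\ge3$ and $\lambda$ large enough, ordered stationary states exist for every $\eta\in[1/2,\eta_c)$. The largest $|m|$ among all stationary states tends to zero as $\eta\uparrow\eta_c$. For $d=3$ the threshold obeys \eqref{etac}. Moreover, for $0<\beta<J(0)$ all ordered stationary states satisfy
\begin{equation}\label{law}
|m|\to\frac23\,J^{-1}(\beta)\qquad\text{at}\quad\eta=\frac23-e^{-\beta\lambda}\,,\quad\lambda\to\infty\,,
\end{equation}
where $J$ is given by \eqref{J}.
\end{theorem}

Thus in three dimensions the order parameter rises from $0$ to any value below $2/3$ within an exponentially narrow interval of noise. The limits $\lambda\to\infty$ and $\eta\uparrow\eta_c$ do not commute, and the jump of the mean-field equation is the limit of continuous transitions.

\section{Conclusion}
We have determined the type of the bifurcation caused by vectorial noise in the uniform kinetic equation at a finite number of neighbors. For $d\ge3$ it is supercritical for every isotropic noise and every admissible distribution of neighbors. The reason is the sign of $\Delta^2|x|$. In the plane the subcritical bifurcation and the hysteresis of \cite{ck09} persist at large finite density, but the bifurcation is supercritical at low density. For $d\ge3$ and high density the isotropic state attracts all distributions down to the linear threshold. In three dimensions the resulting continuous transition follows the law \eqref{law}. In this regime a discontinuity observed with vectorial noise is therefore either an unresolved steep rise or an effect of correlations or spatial structure.

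Two questions remain open. We have not extended Theorem~\ref{t3} to small $\lambda$, where only the local statement of Theorem~\ref{t1} is proved. We have also not computed the planar tricritical density or shown that it is unique.

\end{document}
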